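# A DYADIC PROOF OF THE DECOMPOSITION BY NON-NEGATIVE FUNCTIONS IN $W^{k,1}$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Ponce and Spector proved that every function in $W^{k,1}(\mathbb{R}^d)$ is a difference of two non-negative functions of that space, with a bound on their norms. We obtain such a decomposition by an explicit construction that uses the Poincaré inequality on cubes twice and requires no capacities.

## 1. INTRODUCTION

This note concerns the order structure of Sobolev spaces, and more precisely the following

*Question.* How can one construct, for a real-valued $u \in W^{k,1}(\mathbb{R}^d)$, a function $U \ge |u|$ whose $W^{k,1}$ norm is at most a fixed multiple of that of $u$?

Any such $U$ splits $u$ into the non-negative pieces $(U+u)/2$ and $(U-u)/2$. Our purpose is to give in this way a short proof of a theorem of Ponce and Spector [11]:

**Theorem 1.1.** *Let $k \ge 1$ be an integer. Each $u \in W^{k,1}(\mathbb{R}^d)$ can be written as $u = u^\oplus - u^\ominus$, where $u^\oplus, u^\ominus \in W^{k,1}(\mathbb{R}^d)$ are non-negative and*

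$$\|u^\oplus\|_{W^{k,1}} + \|u^\ominus\|_{W^{k,1}} \le C \|u\|_{W^{k,1}},$$

*with $C$ depending only on $k$ and $d$.*

For $k = 1$ one takes $U = |u|$, but this function need not have integrable second derivatives. In $W^{k,p}$ with $1<p<\infty$ one writes $u$ as a Bessel potential and takes the absolute value of the density, a representation that is not available for $p=1$.

The proof in [11] starts from a Boxing inequality of order $k$ for the Hausdorff content [1, 10], which descends from that of Gustin [5]. This inequality is localized and converted into a strong capacitary inequality. Almost optimal test functions for the capacities of the level sets are then summed, and a density argument removes the smoothness assumption on $u$.

We work directly with $u$. Let $\mathcal{D}$ be the set of dyadic cubes $Q = x_Q + \ell_Q[0,1)^d$, with $\ell_Q \in \{1, \frac12, \frac14, \dots\}$ and $x_Q \in \ell_Q\mathbb{Z}^d$. We say that a family $a = (a_Q)_{Q \in \mathcal{D}}$ of non-negative numbers *dominates* $u$ if

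$$|u(x)| \le \sum_{Q \ni x} a_Q \quad \text{at every Lebesgue point } x \text{ of } u,$$

and for $\alpha > 0$ we set

$$\|a\|_\alpha := \sum_{Q \in \mathcal{D}} a_Q\, \ell_Q^{d-\alpha}.$$

The weight $\ell_Q^{d-k}$ is the size of the $W^{k,1}$ norm of a smooth bump on $Q$. Theorem 1.1 is therefore an immediate consequence of

**Theorem 1.2.** *Let $k \ge 1$ be an integer. Each $u \in W^{k,1}(\mathbb{R}^d)$ is dominated by a family $a$ such that $\|a\|_k \le C\|u\|_{W^{k,1}}$, with $C$ depending only on $k$ and $d$.*

We prove this by induction on $k$. For $k=1$, the numbers $a_Q$ are increments of quantiles of $|u|$ along nested cubes. The step from $k$ to $k+1$ amounts to summing two geometric series. The only facts we import are the Poincaré inequality, the chain rule for truncations, and the Lebesgue differentiation theorem.

Theorem 1.2 is a pointwise form of the Choquet integral estimates in [1, 11] and of Maz'ya's trace inequality [8, Section 1.4]. What we contribute is the direct route to it, and the ingredients have well-known antecedents. The case $k = 1$ performs, at all levels at once, the Calderón–Zygmund selection of cubes commonly used to prove Boxing inequalities (see for instance [9]), with Maz'ya's truncation method in place of the coarea formula. Quantiles on nested cubes are used in Lerner's decomposition [7], and a stopping-time argument that charges the gradient on disjoint sets appears in [12]. The induction step is a dyadic counterpart of Maz'ya's reduction of the trace inequality to first order by Riesz potentials. Summing bumps on dyadic cubes is familiar from the atomic decomposition of Besov spaces [3].

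Section 2 contains the proof of Theorem 1.2. In Section 3 we deduce Theorem 1.1 and then extend it to fractional orders. The last two sections are complements, on which Theorem 1.1 does not depend. In Section 4 we recover the strong capacitary inequality of [11], and in Section 5 we obtain the decomposition of bounded functions with the optimal $L^\infty$ bound.

## 2. DOMINATION BY DYADIC CUBES

We use the norm $\|u\|_{W^{k,1}} := \sum_{i=0}^k \|D^i u\|_{L^1(\mathbb{R}^d)}$. We write $\langle v\rangle_A$ for the average of $v$ over a set $A$, and $\widehat{Q}$ for the dyadic parent of a cube $Q$ with $\ell_Q < 1$. Sums over cubes always run in $\mathcal{D}$. Fix

$$\lambda := 2^{-d-1}.$$

The Poincaré inequality [4, (7.45)] states that $\int_Q |v - \langle v\rangle_Q| \le C \ell_Q \int_Q |\nabla v|$ for $v \in W^{1,1}_{\mathrm{loc}}(\mathbb{R}^d)$. If $A, B \subset Q$ both have measure at least $\lambda|Q|$, then comparing each average with $\langle v\rangle_Q$ gives

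$$(2.1) \qquad |\langle v\rangle_A - \langle v\rangle_B| \le C_0\, \ell_Q^{1-d} \int_Q |\nabla v|,$$

where $C_0$ depends only on $d$. We apply (2.1) once in each of the next two lemmas.

**Lemma 2.1.** *Each $u \in W^{1,1}(\mathbb{R}^d)$ is dominated by a family $a$ such that*

$$\|a\|_1 \le \lambda^{-1}\|u\|_{L^1} + C_0 \|\nabla u\|_{L^1}.$$

*Proof of Lemma 2.1.* We define numbers $0 \le s_Q \le t_Q$, going from large cubes to small ones. Let $s_Q := 0$ if $\ell_Q = 1$, and $s_Q := t_{\widehat{Q}}$ otherwise. Let $t_Q$ be the smallest $t \ge s_Q$ such that

$$(2.2) \qquad |Q \cap \{|u| > t\}| \le \lambda |Q|.$$

It exists because the left-hand side is right-continuous in $t$ and tends to $0$ at infinity. Set $a_Q := t_Q - s_Q$.

Let $x$ be a Lebesgue point of $u$ and let $T := \sum_{Q \ni x} a_Q = \sup_{Q \ni x} t_Q$. By (2.2), we have $|u| \le T$ on at least half of each cube $Q \ni x$. Hence $|u(x)| \le T + 2\langle |u - u(x)| \rangle_Q$, and shrinking $Q$ gives $|u(x)| \le T$. Thus $a$ dominates $u$.

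To estimate $\|a\|_1$, take a cube with $a_Q > 0$. Since (2.2) fails for $s_Q \le t < t_Q$, the set $A := Q \cap \{|u| \ge t_Q\}$ has measure at least $\lambda|Q|$. If $\ell_Q = 1$, this gives

$$(2.3) \qquad a_Q \le \lambda^{-1}\int_Q |u|.$$

If $\ell_Q < 1$, then (2.2) for the parent shows that $|Q \cap \{|u| > s_Q\}| \le \lambda|\widehat{Q}| = |Q|/2$. So $B := Q \cap \{|u| \le s_Q\}$ has measure at least $|Q|/2$. The truncation $v := \min\{\max\{|u|, s_Q\}, t_Q\}$ equals $t_Q$ on $A$ and $s_Q$ on $B$. Almost everywhere, $|\nabla v|$ equals $|\nabla u|$ on $\{s_Q < |u| < t_Q\}$ and vanishes outside this set [4, Section 7.4]. By (2.1),

$$(2.4) \qquad a_Q\, \ell_Q^{d-1} \le C_0 \int_{E_Q} |\nabla u|, \quad \text{where } E_Q := Q \cap \{s_Q < |u| < t_Q\}.$$

The sets $E_Q$ are pairwise disjoint, because $R \subsetneq Q$ implies $s_R \ge t_Q$. It remains to sum (2.3) and (2.4). $\square$

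**Lemma 2.2.** *Let $\alpha > 0$ and $u \in W^{1,1}(\mathbb{R}^d)$. Suppose that $a$ is a non-negative family with $\|a\|_\alpha < \infty$ and $|\nabla u(x)| \le \sum_{R \ni x} a_R$ for almost every $x$. Then $u$ is dominated by a family $b$ such that*

$$\|b\|_{\alpha+1} \le \|u\|_{L^1} + \frac{2C_0}{1 - 2^{-\alpha}}\, \|a\|_\alpha.$$

*Proof of Lemma 2.2.* Let $x$ be a Lebesgue point of $u$ and let $Q_0 \supset Q_1 \supset \cdots$ be the cubes of $\mathcal{D}$ containing $x$. Then $\langle u\rangle_{Q_j} \to u(x)$. Applying (2.1) with $A = Q_{j+1}$ and $B = Q = Q_j$ and summing over $j$, we get

$$(2.5) \qquad |u(x)| \le \int_{Q_0} |u| + C_0 \sum_{Q \ni x} \ell_Q^{1-d} \int_Q |\nabla u|.$$

Two dyadic cubes that meet are nested, so

$$\ell_Q^{1-d} \int_Q |\nabla u| \le m_Q + \ell_Q \sum_{R \supsetneq Q} a_R, \quad \text{where } m_Q := \ell_Q^{1-d} \sum_{R \subseteq Q} a_R\, \ell_R^d.$$

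The side lengths of the cubes $Q$ with $x \in Q \subsetneq R$ add up to $\ell_R$. Therefore

$$\sum_{Q \ni x} \ell_Q \sum_{R \supsetneq Q} a_R = \sum_{R \ni x} a_R\, \ell_R \le \sum_{R \ni x} m_R.$$

By (2.5), $u$ is dominated by $b_Q := 2C_0 m_Q$, increased by $\int_Q |u|$ when $\ell_Q = 1$. The estimate of $b$ follows from

$$\|m\|_{\alpha+1} = \sum_R a_R\, \ell_R^d \sum_{Q \supseteq R} \ell_Q^{-\alpha} \le \frac{\|a\|_\alpha}{1 - 2^{-\alpha}}. \qquad \square$$

*Proof of Theorem 1.2.* The case $k = 1$ is Lemma 2.1. Assume the statement for $k$ and let $u \in W^{k+1,1}(\mathbb{R}^d)$. Adding the families that dominate $\partial_1 u, \dots, \partial_d u$, we obtain a family $a$ that satisfies the hypothesis of Lemma 2.2 with $\alpha = k$ and $\|a\|_k \le C\|u\|_{W^{k+1,1}}$. That lemma gives the statement for $k+1$. $\square$

## 3. PROOF OF THEOREM 1.1

Fix a non-negative $\zeta \in C_c^\infty(\mathbb{R}^d)$ with $\zeta = 1$ on $[0,1]^d$, and let $\zeta_Q(x) := \zeta((x - x_Q)/\ell_Q)$. Since $\|D^i \zeta_Q\|_{L^1} = \ell_Q^{d-i}\|D^i\zeta\|_{L^1}$ and $\ell_Q \le 1$, we have

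$$(3.1) \qquad \|\zeta_Q\|_{W^{k,1}} \le \ell_Q^{d-k}\|\zeta\|_{W^{k,1}}.$$

*Proof of Theorem 1.1.* Take $a$ from Theorem 1.2 and set

$$(3.2) \qquad U := \sum_{Q} a_Q \zeta_Q.$$

By (3.1), the series converges absolutely in $W^{k,1}(\mathbb{R}^d)$ and

$$\|U\|_{W^{k,1}} \le \|\zeta\|_{W^{k,1}}\|a\|_k \le C\|u\|_{W^{k,1}}.$$

As $\zeta_Q \ge 0$ everywhere and $\zeta_Q = 1$ on $Q$, we have $U \ge |u|$ almost everywhere. The functions $u^\oplus := (U+u)/2$ and $u^\ominus := (U-u)/2$ have the required properties. $\square$

The decomposition is also proved in [11] for non-integer orders $\alpha = k + \theta$, with $k \ge 0$ an integer and $0<\theta<1$. The norm is then $\|u\|_{W^{\alpha,1}} := \|u\|_{W^{k,1}} + [D^k u]_\theta$, where

$$[f]_\theta := \int_{\mathbb{R}^d}\int_{\mathbb{R}^d} \frac{|f(x) - f(y)|}{|x-y|^{d+\theta}} \,\mathrm{d}y\,\mathrm{d}x.$$

Our argument covers this case as well.

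**Theorem 3.1.** *Theorems 1.1 and 1.2 remain true when $k$ is replaced by any real number $\alpha > 0$.*

*Proof.* The scaling estimate (3.1) and Lemma 2.2 hold at every positive order. We thus only have to start the induction in Theorem 1.2 at an order $\theta \in (0,1)$. Given $u \in W^{\theta,1}(\mathbb{R}^d)$, let $a_Q := |\langle u\rangle_Q|$ if $\ell_Q = 1$, and $a_Q := |\langle u\rangle_Q - \langle u\rangle_{\widehat{Q}}|$ otherwise. By telescoping, $a$ dominates $u$. Moreover,

$$\|a\|_\theta \le \|u\|_{L^1} + \sum_{\ell_Q < 1} \ell_Q^{-d-\theta} \int_Q \int_{\widehat{Q}} |u(x) - u(y)| \,\mathrm{d}y\,\mathrm{d}x.$$

For $x \ne y$, the cubes with $x \in Q$ and $y \in \widehat{Q}$ have distinct side lengths, all at least $|x-y|/(2\sqrt{d})$. The sum of $\ell_Q^{-d-\theta}$ over these cubes is therefore at most $C|x-y|^{-d-\theta}$. Hence $\|a\|_\theta \le \|u\|_{L^1} + C[u]_\theta$. $\square$

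## 4. STRONG CAPACITARY INEQUALITY

The inequality on which [11] is based now follows as a corollary. For a compact set $K$, let $\operatorname{cap}_{W^{\alpha,1}}(K)$ be the infimum of $\|\psi\|_{W^{\alpha,1}}$ over non-negative $\psi \in C_c^\infty(\mathbb{R}^d)$ with $\psi > 1$ on $K$. The capacity of an open set is the supremum of the capacities of its compact subsets.

**Proposition 4.1.** *Let $\alpha > 0$. There is a constant $C$, depending only on $\alpha$ and $d$, such that*

$$\int_0^\infty \operatorname{cap}_{W^{\alpha,1}}(\{|\varphi| > t\}) \,\mathrm{d}t \le C\|\varphi\|_{W^{\alpha,1}} \quad \text{for all } \varphi \in C_c^\infty(\mathbb{R}^d).$$

*Proof.* Let $a$ be the family given by Theorem 3.1 for $\varphi$. Put $\sigma_Q := \sum_{R \supsetneq Q} a_R$ and $I_Q := [\sigma_Q, \sigma_Q + a_Q)$. Every $x$ is a Lebesgue point of $\varphi$, so the intervals $I_Q$ with $Q \ni x$ cover $[0, |\varphi(x)|)$. Thus $\{|\varphi| > t\}$ is covered by the cubes with $t \in I_Q$.

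A compact subset of $\{|\varphi| > t\}$ is then covered by finitely many of the corresponding open sets $\{2\zeta_Q > 1\}$, and the sum of these functions $2\zeta_Q$ is admissible for its capacity. Consequently,

$$\operatorname{cap}_{W^{\alpha,1}}(\{|\varphi| > t\}) \le 2\|\zeta\|_{W^{\alpha,1}} \sum_{Q \,:\, t \in I_Q} \ell_Q^{d-\alpha}.$$

The integral of the last sum with respect to $t$ equals $\|a\|_\alpha$. $\square$

## 5. BOUNDED FUNCTIONS

For bounded $u$, a decomposition with $\|u^\oplus\|_{L^\infty} + \|u^\ominus\|_{L^\infty} \le C\|u\|_{L^\infty}$ is obtained in [11, Proposition 5.1]. The majorant (3.2) gives a sharper bound.

**Proposition 5.1.** *If the function $u$ in Theorem 1.1 or 3.1 is bounded, then the decomposition can be chosen so that, in addition,*

$$u^\oplus + u^\ominus \le \|u\|_{L^\infty} \quad \text{almost everywhere.}$$

We compose $U$ with a bounded function. Such compositions do not preserve $W^{\alpha,1}$ in general [2]. Here we can add the bumps in order of decreasing size, as in the partition of unity of Harvey and Polking [6] that is used in [11].

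*Proof of Proposition 5.1.* Normalize $\|u\|_{L^\infty} = 1$. Replacing $a_Q$ by $\min\{a_Q, 1\}$ preserves the inequality $|u| \le U$, so we may assume that $a_Q \le 1$. Fix a smooth function $H$ with $H(0) = 0$ and $\min\{t, 1\} \le H(t) \le 1$ for $t \ge 0$. Then $|u| \le H(U) \le 1$, and it suffices to prove that $\|H(U)\|_{W^{\alpha,1}} \le C\|a\|_\alpha$ and to take $u^\oplus, u^\ominus := (H(U) \pm u)/2$.

Let $h_j := \sum_{\ell_Q = 2^{-j}} a_Q\zeta_Q$ and $U_j := \sum_{n<j} h_n$, with $U_0 = 0$. Telescoping $H(U_{j+1}) - H(U_j)$, we have almost everywhere

$$(5.1) \qquad H(U) = \sum_{j=0}^\infty \sum_{\ell_Q = 2^{-j}} a_Q\, \zeta_Q w_j, \quad \text{where } w_j := \int_0^1 H'(U_j + s h_j) \,\mathrm{d}s.$$

Bumps of equal size have bounded overlap and $a_Q \le 1$, so $|D^i h_j| \le C_i 2^{ij}$. Summing a geometric series gives $|D^i(U_j + s h_j)| \le 2C_i 2^{ij}$ for $i \ge 1$ and $0 \le s \le 1$. Each derivative of $H$ is bounded on $[0,\infty)$, so the chain rule yields $|D^i w_j| \le C_i' 2^{ij}$ for every $i \ge 0$.

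For $\ell_Q = 2^{-j}$, the function $y \mapsto \zeta(y)\, w_j(x_Q + \ell_Q y)$ is therefore supported in $\operatorname{supp}\zeta$, and each of its derivatives is bounded independently of $Q$ and $u$. Scaling as in (3.1) gives $\|\zeta_Q w_j\|_{W^{\alpha,1}} \le C\ell_Q^{d-\alpha}$. Hence the series (5.1) converges absolutely in $W^{\alpha,1}(\mathbb{R}^d)$, with norm at most $C\|a\|_\alpha$. $\square$
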